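\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact speed of convergence for laws of rare events and escape rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extreme Value Theory, Hitting Time Statistics, escape rates, second order asymptotics}
\subjclass[2020]{37A50, 60G70, 37B20, 37E05}

\begin{abstract}
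We compute the first correction to the Extreme Value Law, and to the Hitting Time Statistics, of weakly dependent stationary processes. Under summable decay of correlations against $L^1$ we bound the relative error on all time scales. This sharpens estimates of Freitas, Freitas and Todd and gives the inequality for escape rates that they left open. For Gibbs measures of full-branched interval maps we then find the true size of the error. It is an explicit multiple of $\log n/n$ at periodic points and, in probability, at typical points. Its almost sure size obeys a zero-one law, and its exponent at every non-periodic point is given by a Diophantine exponent.
\end{abstract}

\maketitle

\section{Introduction}

An Extreme Value Law (EVL) describes the maximum of $n$ observations as $n\to\infty$, whereas any experiment stops at a finite $n$. For independent observations the gap between the two is well understood: with suitably chosen thresholds it is asymptotic to an explicit multiple of $1/n$ \cite[Section 2.4]{LLR83}. For observations along the orbits of a dynamical system, and for the equivalent problem of Hitting Time Statistics (HTS), the literature mostly provides upper bounds. Our aim is to find the gap itself: its order, its sign and its leading coefficient.

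We start from the work of Freitas, Freitas and Todd \cite{FFT15}, who bounded the error first for general stationary processes and then for systems with decay of correlations against $L^1$. We improve the bounds in both settings and identify the next term. For the interval maps that are their main examples, this is precise enough to determine the speed of convergence.

\subsection{A more technical overview}

Let $T$ be a measure preserving map of a probability space $(\X,\mathcal B,\p)$, let $X_n=X_0\circ T^n$ and let $M_n=\max\{X_0,\dots,X_{n-1}\}$. For a threshold $u$ put $U=\{X_0>u\}$ and $r_U(x)=\inf\{j\ge1:T^jx\in U\}$. Both EVLs and HTS concern the numbers
\[
w_n:=\p(M_n\le u)=\p(r_U>n).
\]
If $U_n=\{X_0>u_n\}$ and $n\p(U_n)\to\tau$, one expects $\p(M_n\le u_n)\to\e^{-\theta\tau}$, where $\theta$ is the Extremal Index. For fixed $U$, the lower and upper \emph{escape rates} $\rho^-(U)$ and $\rho^+(U)$ are the $\liminf$ and the $\limsup$ of $-\frac1n\log w_n$.

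The bounds of \cite{FFT15} come from cutting time into $k_n$ blocks separated by gaps of length $t_n$. They contain $k_nt_n/n+1/k_n$, so they are never better than $n^{-1/2}$. Blocking also gives power rates for non-uniformly hyperbolic systems \cite{HRS16}. Smaller errors are known if one compares with an exponential law whose parameter is adjusted to the target. See Abadi \cite{Aba04} and \cite{AAG21} for cylinders of $\phi$-mixing processes, and Keller \cite{Kel12} for systems with a spectral gap, where the bound is $O(\log n/n)$ for interval maps. These are upper bounds, and they do not determine the distance to the limit $\e^{-\theta\tau}$.

The relation $\rho^\pm(U)\sim\theta\p(U)$ for small holes is known under a spectral gap \cite{KL09,FP12,BDT18} and under polynomial $\phi$-mixing \cite{HY20,DHY21}. In the setting of \cite{FFT15} only one of the two inequalities was obtained.

The work closest to our second order results concerns escape rates. Bunimovich and Dettmann \cite{BD07} expanded them formally in correlation functions. Dettmann \cite{Det13} found a term $v^2\log(1/v)$ for the doubling map with hole $[0,v]$. He proposed a formula at other rational positions on numerical evidence, and proved that convergence can be arbitrarily slow at special positions. He also argued heuristically that approximation by periodic orbits governs the correction, which at typical positions should sometimes exceed $v^2\log(1/v)$. Higher order terms for cylinder holes and Markov measures appear in \cite{CKD13,DK19}. In particular, Cristadoro, Knight and Degli Esposti \cite{CKD13} obtained the reciprocal of the entropy as the coefficient for words without self-overlaps.

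Here we treat arbitrary intervals, Gibbs measures and finite times. Let $U_n$ be intervals of measure $\tau/n$ around $\zeta$, and let $h$ be the entropy. We show that
\[
\frac{n}{\log n}\left(\p(M_n\le u_n)-\e^{-\tau}\right)\longrightarrow-\frac{\tau^2\e^{-\tau}}{h}\qquad\text{in probability with respect to }\zeta,
\]
with Gaussian fluctuations when there are finitely many branches. For centred intervals this convergence nevertheless fails at almost every $\zeta$: the error is $O(n^{-1}\log n\,(\log\log n)^{c})$ if and only if $c>1$. We also obtain the expansion at periodic and preperiodic points, and the exponent of convergence at all other points. In particular, we prove Dettmann's formula at non-dyadic rationals and his prediction for typical positions.

We use no blocks. Instead we estimate the probability of a first hit at time $n$, given that there was none before, by decomposing according to the last visit to $U$. Such decompositions are classical in renewal theory and pattern matching \cite{GO81}, and the comparison of hitting and return times behind them is that of \cite{HSV99}. The gain comes from applying the decomposition twice, and from measuring dependence only on the target.

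\subsection{Structure of the paper}
Section~\ref{sec:general} deals with general stationary processes. In Section~\ref{sec:main} we add mixing assumptions and state the main results: Theorems~\ref{thm:rel} and \ref{thm:L1} on relative errors, Theorems~\ref{thm:per}--\ref{thm:all} on the exact speed, and Corollary~\ref{cor:escape} on escape rates. Section~\ref{sec:lemmas} collects lemmas, Sections~\ref{sec:rel} and \ref{sec:speed} contain the proofs, and Section~\ref{sec:app} gives examples.

\section{Second order terms for general stationary stochastic processes}
\label{sec:general}

Fix $U\in\mathcal B$, $q\in\N_0$ and $t\in\N$. For $B\in\mathcal B$ let $W_n(B)=\bigcap_{i=0}^{n-1}T^{-i}(B^c)$, with $W_0(B)=\X$. Write
\[
W_n=W_n(U),\qquad E_n=U\cap T^{-1}W_n,\qquad w_n=\p(W_n),\qquad b_n=\p(E_n).
\]
As in \cite{FFT15}, clustering is handled through the event
\[
A:=E_q=\{X_0>u,\ X_1\le u,\dots,X_q\le u\}.
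\]
Put $v=\p(U)$ and $a=\p(A)$, and assume that $a>0$. The correction term will be
\[
S:=\frac1a\sum_{j=1}^tc_j,\qquad\text{where } c_j:=\p(A\cap T^{-j}A)-a^2 .
\]
We measure short range dependence by
\[
\pi_2=ta^2+\sum_{j=1}^t\p(A\cap T^{-j}A),\qquad \pi_3=\sum_{i,j=1}^t\p(A\cap T^{-j}A\cap T^{-j-i}A),
\]
and long range dependence by $\eta=\max_{0\le j\le t}\eta_j$, where
\[
\eta_j=\sup_{k\ge0}\left|\operatorname{Cov}\left(\I_{A\cap T^{-j}A},\ \I_{W_k(A)}\circ T^{j+t+1}\right)\right|.
\]

\begin{theorem}\label{thm:general}
For every $n\in\N$,
\begin{equation}\label{eq:gen1}
|w_n-(1-a)^n|\le n(\eta_0+\pi_2)+qv.
\end{equation}
If $\pi_2\le a\le1/2$, then also
\begin{equation}\label{eq:gen2}
|w_n-(1-a+aS)^n|\le n(3t\eta+3ta\pi_2+\pi_3)+4t\pi_2+qv.
\end{equation}
\end{theorem}

\begin{remark}
The mixing condition of \cite[Theorem 2.3]{FFT15} is a bound on $\eta_0$. Compared with that theorem, \eqref{eq:gen1} has $t_n/n$ in place of $k_nt_n/n+1/k_n$, and sums the return probabilities up to $t_n$ instead of $n/k_n$. It is a bound of the kind found in \cite{AGG89,HSV99}, and we claim no novelty for it. The further step is \eqref{eq:gen2}. If $a\asymp1/n$, if $\eta$ is negligible, and if $\pi_2,\pi_3$ have the same order as for independent events, it reduces the error from $t/n$ to $(t/n)^2$. The correction reflects the difference between the variance and the mean of the number of visits to $A$, as in Poisson expansions for independent variables \cite{Bar87}.
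\end{remark}

Let $\LL$ be the transfer operator, defined by $\int (\LL f)\,g\,d\p=\int f\,(g\circ T)\,d\p$. From now on we omit $d\p$ and disregard null sets. Put
\[
g_j=\LL^j\I_A-a,\qquad F_j=\I_Ag_j=\LL^j\I_{A\cap T^{-j}A}-a\I_A,
\]
so that $\int g_j=0$ and $\int F_j=c_j$.

\begin{lemma}\label{lem:id}
We have $b_n=w_n-w_{n+1}$. If $n\ge q$, then $E_n\subset A$ and, for $0\le s\le n$ and $j\ge1$,
\begin{align}
b_n-aw_n&=\int_{W_{n-s}}g_{s+1}-\sum_{i=1}^s\int_{E_{n-i}}g_i,\label{eq:id1}\\
\int_{E_n}g_j&=\int_{W_{n-s}}\LL^{s+1}F_j-\sum_{i=1}^s\int_{E_{n-i}}\LL^iF_j.\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
The set $T^{-1}W_n$ is the disjoint union of $W_{n+1}$ and $E_n$. This gives the first claim and, by iteration,
\[
\I_{W_n}\circ T=\I_{W_{n-s}}\circ T^{s+1}-\sum_{i=1}^s\I_{E_{n-i}}\circ T^i.
\]
For $n\ge q$ we have $W_n\subset W_q$, so $E_n=A\cap T^{-1}W_n$. Integrating the display against $\I_A-a$ gives \eqref{eq:id1}, and integrating it against $F_j$ gives \eqref{eq:id2}.
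\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
As observed in \cite[Proposition 2.7]{FFT15}, if $x\in W_n(A)\setminus W_n(U)$, then the last visit of $x$ to $U$ before time $n$ occurs at one of the last $q$ times. Hence $0\le\p(W_n(A))-w_n\le qv$, and we may assume that $U=A$ and $q=0$. For $0\le x\le1$, telescoping gives
\begin{equation}\label{eq:tele}
|w_n-(1-x)^n|\le\sum_{k=0}^{n-1}|b_k-xw_k|.
\end{equation}
Apply \eqref{eq:id1} at time $k$ with $s=\min\{k,t\}$. The first integral vanishes if $s=k$, and has modulus at most $\eta_0$ if $s=t$. Since $\int_A|g_i|\le\p(A\cap T^{-i}A)+a^2$, we get $|b_k-aw_k|\le\eta_0+\pi_2$. This proves \eqref{eq:gen1}.

Now take $x=a(1-S)$, which lies in $[0,1]$ because $\sum_{j\le t}|c_j|\le\pi_2\le a\le1/2$. For $k<2t$ we use $|b_k-xw_k|\le\eta+2\pi_2$. Let $k\ge2t$ and $1\le j\le t$, and apply \eqref{eq:id2} at time $k-j$ with $s=t$. The first integral is within $2\eta$ of $c_jw_{k-j-t}$, and $|w_{k-j-t}-w_k|\le2ta$. Therefore
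\[
\left|\int_{E_{k-j}}g_j-c_jw_k\right|\le2\eta+2ta|c_j|+\sum_{i=1}^t\left[\p(A\cap T^{-j}A\cap T^{-j-i}A)+a\p(A\cap T^{-i}A)\right].
\]
Summing over $j$ in \eqref{eq:id1} gives $|b_k-xw_k|\le(2t+1)\eta+3ta\pi_2+\pi_3$. Now \eqref{eq:gen2} follows from \eqref{eq:tele}.
\end{proof}

\section{Sharper estimates under stronger mixing assumptions}
\label{sec:main}

\subsection{Decay of correlations against $L^1$}

Define
\[
\gamma_A(j)=\|g_j\|_\infty,\qquad\phi_A(j)=\|\I_Ag_j\|_\infty .
\]
The second coefficient can be much smaller than the first. Indeed, if $R(A)=\inf_Ar_A$ is the shortest return time, then $\phi_A(j)=a$ for $1\le j<R(A)$.

The system has \emph{summable decay of correlations against $L^1$}, for a Banach space of functions $\mathcal C$, if there is a non-increasing summable sequence $\gamma$ such that
\[
|\operatorname{Cov}(f,g\circ T^j)|\le\gamma(j)\|f\|_{\mathcal C}\|g\|_1\qquad\text{for all }f\in\mathcal C,\ g\in L^1,\ j\ge1.
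\]
By duality, $\|\I_A\|_{\mathcal C}\le M$ then implies $\gamma_A(j)\le M\gamma(j)$. In \cite{FFT15} it is required that $j^{1+\eps}\gamma(j)\to0$ for some $\eps>0$.

\subsection{Gibbs interval maps}\label{ssec:gibbs}

Let $\X=(0,1)$ and let $\p=|\cdot|$ be Lebesgue measure. Suppose that $T$ preserves $\p$ and is defined on at most countably many disjoint open intervals of total length $1$, each of which it maps homeomorphically onto $(0,1)$. Let $\PP_k$ be the family of $k$-cylinders, with $\PP_0=\{(0,1)\}$. For $Z\in\PP_k$ let $\xi_Z:(0,1)\to Z$ be the inverse of $T^k|_Z$. We call $T$ a \emph{Gibbs interval map} if there are $K\ge1$ and $0<\lambda<1$ such that, for all $j,k\ge0$ and $Z\in\PP_k$,
\begin{itemize}
\item[(G1)] $K^{-1}|Z|\le\LL^k\I_Z\le K|Z|$;
\item[(G2)] $\big\|\LL^{k+j}\I_Z-|Z|\big\|_\infty\le K\lambda^j|Z|$;
\item[(G3)] $|Z'|\le K\lambda^j|Z|$ whenever $Z'\in\PP_{k+j}$ and $Z'\subset Z$.
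\end{itemize}
The use of Lebesgue measure is only a choice of coordinate; see Section~\ref{sec:app}. Condition (G1) says that
\begin{equation}\label{eq:dist}
K^{-1}|Z||B|\le|\xi_Z(B)|\le K|Z||B|\qquad\text{for all Borel sets }B.
\end{equation}
Applied to intervals, it also controls how $\xi_Z$ changes distances.

Let $\X^\infty$ be the set of points whose whole orbit is defined. For $\zeta\in\X^\infty$ let $Z_k(\zeta)$ be its $k$-cylinder, and put
\[
\ell_k=\ell_k(\zeta)=|Z_k(\zeta)|,\qquad d_k=d_k(\zeta)=|T^k\zeta-\zeta|.
\]
By \eqref{eq:dist}, the ratio of $\ell_{i+j}(\zeta)$ to $\ell_i(\zeta)\ell_j(T^i\zeta)$ lies in $[K^{-1},K]$. So if $\zeta$ is eventually periodic, sub- and superadditivity along the periodic orbit give a number $\chi=\chi(\zeta)$ with $\ell_k\asymp\e^{-k\chi}$. By (G3), $\chi>0$.

Fix $\tau>0$. For these maps we assume that $U_n=\{X_0>u_n\}$ is an interval of length $\tau/n$ containing $\zeta$, possibly as an endpoint, which depends measurably on $\zeta$. The intervals are \emph{centred} if there is $c_0=c_0(\zeta)>0$ such that $U_n\supset(\zeta-c_0|U_n|,\zeta+c_0|U_n|)$ for all large $n$.

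\subsection{Main results}

\subsubsection{Relative errors for EVLs and HTS}
For an arbitrary measure preserving system, put
\begin{gather*}
\Delta=a+\frac{\gamma_A(t+1)}a+\sum_{j=1}^t\phi_A(j),\qquad\kappa=qv\Big(1+\sum_{j=1}^t\gamma_A(j)\Big),\\
\delta=\gamma_A(t+1)+\sum_{j=1}^t\|\LL^{t+1}F_j-c_j\|_\infty .
\end{gather*}

\begin{theorem}\label{thm:rel}
If $\max\{ta,qv,\Delta\}\le1/4$, then for every $n\ge0$,
\begin{align}
|\log w_n+na|&\le4na\Delta+2\kappa,\label{eq:rel1}\\
\left|\log w_n+na\left(1-S+\tfrac a2\right)\right|&\le34(1+na)\Delta(\Delta+ta)+4n\delta+2\kappa.\label{eq:rel2}
\end{align}
\end{theorem}

To control $\delta$ one needs mixing for the sets $A\cap T^{-j}A$, which we shall verify for Gibbs interval maps. The first inequality needs nothing beyond the hypotheses of \cite{FFT15}.

\begin{theorem}\label{thm:L1}
Assume summable decay of correlations against $L^1$, and let $\|\I_A\|_{\mathcal C}\le M$. Put
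\[
\Gamma=aR(A)+M\sum_{j=R(A)}^{\lfloor1/a\rfloor}\gamma(j),\qquad C_0=2+2M\sum_{j\ge1}\gamma(j).
\]
For fixed $M$, we have $\Gamma\to0$ as $R(A)\to\infty$. If $\Gamma\le1/36$ and $qv\le1/4$, then for all $n\ge0$, $\tau>0$ and $\theta\in[0,1]$,
\begin{align}
|\log w_n+na|&\le36\,na\Gamma+C_0qv,\label{eq:EVL}\\
|\log\p(r_U>\tau/v)+\theta\tau|&\le\big(|\theta-a/v|+36\,\Gamma\big)\tau+(1+C_0q)v.\label{eq:HTS}
\end{align}
\end{theorem}

\begin{remark}
In the situation of \cite[Theorem 3.7]{FFT15}, \eqref{eq:EVL} gives, for large $n$,
\[
|\p(M_n\le u_n)-\e^{-\theta\tau}|\le C\e^{-\theta\tau}\big(|\theta\tau-n\p(A_n)|+\tau\Gamma_n+q\tau/n\big).
\]
The blocking terms have disappeared. If $\theta>0$, the gaps $t_n$ used there satisfy $n\gamma(t_n)\to0$, which forces $R(A_n)\le t_n$ eventually. So the term $aR(A)$ is $O(t_n/n)$, while the blocking terms are at least of order $\sqrt{t_n/n}$. Unlike the bound of \cite[Theorem 3.10]{FFT15}, inequality \eqref{eq:HTS} gives a positive lower bound for the probability however large $\tau$ is.
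\end{remark}

\subsubsection{The exact speed of convergence}
In the next three theorems $T$ is a Gibbs interval map.

\begin{theorem}\label{thm:per}
Let $\zeta\in\X^\infty$ be eventually periodic. If $\zeta$ is periodic, with prime period $p$, let $\xi=\xi_{Z_p(\zeta)}$, assume that $\xi(U_n)\subset U_n$, and put $\theta_n=1-|\xi(U_n)|/|U_n|$. Otherwise put $\theta_n=1$. Then $\inf_n\theta_n>0$ and
\[
\p(M_n\le u_n)=\e^{-\theta_n\tau}\left(1-\frac{(\theta_n\tau)^2}{\chi}\,\frac{\log n}n+O\Big(\frac1n\Big)\right),
\]
uniformly in the choice of $U_n$ and in $\tau$ in compact subsets of $(0,\infty)$.
\end{theorem}

At non-periodic points we study the relative error
\[
\E_n=\E_n(\zeta):=\e^{\tau}\,\p(M_n\le u_n)-1 .
\]

\begin{theorem}\label{thm:typ}
Assume that $-\sum_{Z\in\PP_1}|Z|\log|Z|<\infty$, and let $h$ be the entropy of $T$. Let $\zeta$ be distributed according to $\p$, and let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing.
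\begin{itemize}
\item[(a)] $n\E_n/\log n\to-\tau^2/h$ in probability, and $\liminf_n n\E_n/\log n=-\tau^2/h$ almost surely.
\item[(b)] If $\sum_k1/\omega(k)<\infty$, then $n\E_n/\omega(\log n)\to0$ almost surely.
\item[(c)] If $\sum_k1/\omega(k)=\infty$ and the intervals are centred, then $\limsup_nn\E_n/\omega(\log n)=+\infty$ almost surely.
\item[(d)] If $\PP_1$ is finite and $k^{-1/2}(\log\ell_k+kh)\Rightarrow\mathcal N(0,\sigma^2)$, then
\[
\frac{n\E_n+\tau^2h^{-1}\log n}{\sqrt{\log n}}\Rightarrow\mathcal N\big(0,\tau^4\sigma^2h^{-3}\big).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:all}
Assume that the intervals are centred. For non-periodic $\zeta\in\X^\infty$ let
\[
\beta(\zeta)=\sup\{s\in[0,1]:\E_n(\zeta)=O(n^{-s})\},\qquad\alpha(\zeta)=\limsup_{j\to\infty}\frac{\log d_j}{\log\ell_j}\in[0,\infty].
\]
Then $\beta(\zeta)=1/(1+\alpha(\zeta))$. For each $0<s<1$, the set $\{\zeta:\beta(\zeta)=s\}$ has Hausdorff dimension $s$.
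\end{theorem}

\subsection{Escape rates through small holes}

\begin{corollary}\label{cor:escape}
\begin{itemize}
\item[(a)] Under the hypotheses of Theorem~\ref{thm:L1}, $|\rho^\pm(U)-a|\le36\,a\Gamma$. In particular, if $q$ and $M$ are fixed while $v\to0$, $R(A)\to\infty$ and $a/v\to\theta$, then $\rho^\pm(U)/v\to\theta$.
\item[(b)] Under the hypotheses of Theorem~\ref{thm:rel},
\[
\left|\rho^\pm(U)-a\left(1-S+\tfrac a2\right)\right|\le34\,a\Delta(\Delta+ta)+4\delta.
\]
\item[(c)] In Theorem~\ref{thm:per}, with $v=|U_n|$ and with the same uniformity,
\[
\rho^\pm(U_n)=\theta_nv+\chi^{-1}\theta_n^2v^2\log(1/v)+O(v^2).
\]
Theorem~\ref{thm:typ} remains true with $\tau-n\rho^\pm(U_n)$ in place of $\E_n$.
\end{itemize}
\end{corollary}

Parts (a) and (b) follow on dividing \eqref{eq:EVL} and \eqref{eq:rel2} by $n$ and letting $n\to\infty$. Part (c) is proved at the end of Section~\ref{sec:speed}. Part (a) supplies the inequality that was left open after \cite[Corollary 3.17]{FFT15}.

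\section{Preparatory lemmas}
\label{sec:lemmas}

\subsection{The hazard rate}
In this subsection we assume the hypotheses of Theorem~\ref{thm:rel}. We write $\nu_n=b_n/w_n$, so that $w_{n+1}=(1-\nu_n)w_n$.

\begin{lemma}\label{lem:haz1}
For all $n\ge q$ we have $w_n>0$, $\nu_n\le2a$ and
\[
|\nu_n-a|\le4a(\Delta-a)+e_n,
\]
where $e_n=2qv\gamma_A(n-q+1)$ if $n<q+t$, and $e_n=0$ otherwise.
\end{lemma}

\begin{proof}
Let $q\le n<q+t$. Then $b_n\le a$ and $w_n\ge1-qv-ta\ge1/2$, so $\nu_n\le2a$. Take $s=n-q$ in \eqref{eq:id1}. Since $\int g_{s+1}=0$ and $\p(W_q^c)\le qv$, the first integral has modulus at most $qv\gamma_A(s+1)$. The sets $E_{n-i}$ lie in $A$, so the sum has modulus at most $a\sum_{i\le t}\phi_A(i)$. Dividing by $w_n$ gives the claim.

Let $n\ge q+t$, and assume the lemma for the indices in $[q,n)$. Since $(1-2a)^t\ge1-2ta\ge1/2$, we have $0<w_{n-i}\le2w_n$ and $b_{n-i}\le4aw_n$ for $1\le i\le t$. Then \eqref{eq:id1} with $s=t$ gives
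\[
|\nu_n-a|\le2\gamma_A(t+1)+4a\sum_{i=1}^t\phi_A(i)\le4a(\Delta-a)\le a,
\]
which completes the induction.
\end{proof}

\begin{lemma}\label{lem:haz2}
For $n\ge q+2t$ we have $|\nu_n-a(1-S)|\le20\,a\Delta(\Delta+ta)+4\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:haz1}, for $0\le i\le2t$,
\[
1\le w_{n-i}/w_n\le(1-2ta)^{-2}\le1+12ta\le4,\qquad b_{n-i}\le8aw_n.
\]
Let $1\le j\le t$. Since $|F_j|\le\phi_A(j)\I_A$ and $\LL$ is positive, we have $|c_j|\le a\phi_A(j)$ and
\[
|\LL^iF_j|\le\phi_A(j)\big(a+\phi_A(i)\big)\quad\text{on }A.
\]
So \eqref{eq:id2}, at time $n-j$ and with $s=t$, gives
\[
\left|\frac1{w_n}\int_{E_{n-j}}g_j-c_j\right|\le12ta^2\phi_A(j)+4\|\LL^{t+1}F_j-c_j\|_\infty+8a\phi_A(j)(ta+\Delta).
\]
Sum over $j$ and insert the result in \eqref{eq:id1} with $s=t$. The first integral there has modulus at most $2\gamma_A(t+1)w_n$, and the lemma follows.
\end{proof}

\subsection{Correlations of intervals}
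For the rest of this section $T$ is a Gibbs interval map. Let $B$ be a union of at most two intervals, with $|B|<1$. Let $B^{(j)}$ be the union of the sets $B\cap Z$ over the $Z\in\PP_j$ which meet $B$ without being contained in it. Each such $Z$ contains a boundary point of $B$. So there are at most four of them, and at most two if $B$ is an interval.

\begin{lemma}\label{lem:int}
For all $j,t\ge0$,
\begin{equation}\label{eq:sand}
\big\|\LL^{j+t+1}\I_{B\cap T^{-j}B}-|B\cap T^{-j}B|\big\|_\infty\le9K\lambda^{t/2}.
\end{equation}
Moreover, with $K_1=K/(1-\lambda)$,
\begin{equation}\label{eq:dec}
\LL^j\I_B-|B|=\LL^j\I_{B^{(j)}}-|B^{(j)}|+f_j,\qquad\text{where }\sum_{j\ge1}\|f_j\|_\infty\le K_1|B|.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\lceil t/2\rceil$. By (G3) there are unions of $s$-cylinders $B^-\subset B\subset B^+$ with $|B^+\setminus B^-|\le4K\lambda^s$. The sets $B^\pm\cap T^{-j}B^\pm$ are unions of $(j+s)$-cylinders whose measures differ by at most $8K\lambda^s$. By (G2) and the positivity of $\LL$, the left side of \eqref{eq:sand} is at most $8K\lambda^s+K\lambda^{t+1-s}\le9K\lambda^{t/2}$.

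Next, $B$ is the disjoint union of $B^{(j)}$ and the sets $B^{(k-1)}\setminus B^{(k)}$ for $1\le k\le j$. The $k$-th of these is a union of $k$-cylinders. So (G2) gives $\|f_j\|_\infty\le K\sum_{k=1}^j\lambda^{j-k}|B^{(k-1)}\setminus B^{(k)}|$. Summing over $j$ proves \eqref{eq:dec}.
\end{proof}

Write $\partial(x)=\min\{x,1-x\}$. For an interval $U$ of length $v$ containing $\zeta\in\X^\infty$, define
\begin{gather*}
m=\max\{k\ge0:U\subset Z_k(\zeta)\},\qquad D=1+\log(\ell_m/v),\\
J=\{1\le j\le m:\ d_j\ell_j\le2Kv\},\qquad Q=\sum_{j\in J}\ell_j .
\end{gather*}
Since $U$ contains $\zeta$ and an endpoint of $Z_{m+1}(\zeta)$, \eqref{eq:dist} gives
\begin{equation}\label{eq:depth}
K^{-1}\ell_{m+1}\,\partial(T^{m+1}\zeta)\le v\le\ell_m .
\end{equation}
By (G3), we have $Q\le K_1$ and
\begin{equation}\label{eq:Q}
Q\le K_1\ell_{\min J}\qquad\text{if }J\neq\emptyset.
\end{equation}
The next lemma separates two competing effects. The absence of returns during the first $m$ iterates contributes $-mv$ to $S$, while close returns of $\zeta$ contribute a non-negative amount controlled by $Q$.

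\begin{lemma}\label{lem:S}
Let $q=0$, so that $A=U$. Suppose that $v\le\partial(\zeta)/2$ and $t\ge m$. There is $C$, depending only on $K$, $\lambda$ and $\partial(\zeta)$, such that
\[
\sum_{j=1}^t\phi_U(j)\le mv+KQ+CvD,\qquad-CvD\le S+mv\le KQ+CvD.
\]
\end{lemma}

\begin{proof}
Let $1\le j\le m$. Then $0\le\LL^j\I_U\le K\ell_j$ by (G1). This function vanishes on $U$ unless some $y\in U$ has $T^jy\in U$. In that case
\[
d_j\le|T^j\zeta-T^jy|+v\le Kv/\ell_j+v\le2Kv/\ell_j,
\]
so $j\in J$. Hence $\phi_U(j)\le v+K\ell_j\I_J(j)$ and $0\le c_j/v+v\le K\ell_j\I_J(j)$.

Since $|c_j|/v\le\phi_U(j)$, it remains to show that $\sum_{j>m}\phi_U(j)\le CvD$. Let $j>m$, and let $Z\in\PP_j$ meet $U$. As $U\not\subset Z$, the interval $U\cap Z$ shares an endpoint with $Z$. Thus $T^j(U\cap Z)$ is an interval with endpoint $0$ or $1$. If it misses $U$, then $\LL^j\I_{U\cap Z}=0$ on $U$. If it meets $U$, its length is at least $\partial(\zeta)/2$, and so $|Z|\le2K|U\cap Z|/\partial(\zeta)$ by \eqref{eq:dist}. In both cases (G1) gives $\LL^j\I_{U\cap Z}\le2K^2|U\cap Z|/\partial(\zeta)$ on $U$. By \eqref{eq:dec},
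\[
\phi_U(j)\le\|f_j\|_\infty+2K^2|U^{(j)}|/\partial(\zeta).
\]
Finally, (G3) inside $Z_m(\zeta)$ gives $|U^{(j)}|\le\min\{v,2K\lambda^{j-m}\ell_m\}$. The sum of these numbers over $j>m$ is $O(vD)$.
\end{proof}

\subsection{Close returns}
The following lemma is of a known type; compare \cite{BF21}. We include the proof in our setting.

\begin{lemma}\label{lem:rec}
Choose $j_0$ with $K^2\lambda^{j_0}\le1/2$.
\begin{itemize}
\item[(a)] If $j\ge j_0$, $Z\in\PP_j$ and $\eps>0$, then $\{x\in Z:d_j(x)\le\eps\}$ has diameter at most $4K\eps|Z|$. In particular $\p(d_j\le\eps)\le4K\eps$.
\item[(b)] If $\eps_j\ge0$ and $\sum\eps_j=\infty$, then almost surely $d_j\le\eps_j$ for infinitely many $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Two points $x,y$ of the set satisfy $|x-y|\le K|Z||T^jx-T^jy|\le K|Z|(2\eps+|x-y|)$, and $K|Z|\le1/2$.

(b) It suffices to obtain $d_j\le2\eps_j$ infinitely often. Decreasing the $\eps_j$ without affecting divergence, we may assume that each is either $0$ or in $[K\lambda^j,1]$. For $Z\in\PP_j$, let $I_Z$ be the set of points of $(0,1)$ at distance less than $\eps_j$ from the midpoint of $Z$. Let $G_j=\bigcup_{Z\in\PP_j}\xi_Z(I_Z)$. Then $d_j\le2\eps_j$ on $G_j$, and
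\[
K^{-1}\eps_j|Z|\le|G_j\cap Z|\le2K\eps_j|Z|\qquad(Z\in\PP_j).
\]
If $i<j$ and $Z\in\PP_i$, the $j$-cylinders meeting the interval $G_i\cap Z$ have total length at most $2K(\eps_i+\lambda^{j-i})|Z|$. Hence $|G_i\cap G_j\cap Z|\le4K^2\eps_j(\eps_i+\lambda^{j-i})|Z|$.

Fix $Y\in\PP_k$ and put $s_N=\sum_{j=k}^N\eps_j$. Then
\[
\sum_{j=k}^N\p(G_j\mid Y)\ge s_N/K,\qquad\sum_{i,j=k}^N\p(G_i\cap G_j\mid Y)\le4K^2s_N^2+O(s_N).
\]
Since the first sum diverges, the Kochen--Stone lemma \cite{KS64} says that $\p(\limsup G_j\mid Y)$ is at least the upper limit of the square of the first sum divided by the second. So it is at least $1/(4K^4)$ for every cylinder $Y$. Cylinders generate the Borel sets, so $\limsup G_j$ has full measure by martingale convergence.
\end{proof}

\section{Relative error estimates for EVLs and HTS}
\label{sec:rel}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Note that $|S-a/2|\le\Delta\le1/4$. For $n\le q$, the numbers $-\log w_n$, $na$ and $na(1-S+a/2)$ all lie in $[0,2qv]$. So both left hand sides are at most $2qv$. For $n>q$ we write
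\[
\log w_n=\log w_q+\sum_{k=q}^{n-1}\log(1-\nu_k).
\]
We use $|\log(1-x)+x|\le x^2$ and $|\log(1-x)+x+x^2/2|\le x^3$ for $0\le x\le1/2$.

By Lemma~\ref{lem:haz1}, $|\log(1-\nu_k)+a|\le4a\Delta+e_k$ for $k\ge q$. Since $2qv+\sum_ke_k=2\kappa$, this proves \eqref{eq:rel1}.

Let $y_k=|\log(1-\nu_k)+a(1-S+a/2)|$. For the $2t$ indices $q\le k<q+2t$, the last estimate gives $y_k\le5a\Delta+e_k$. For $k\ge q+2t$, Lemma~\ref{lem:haz1} and $a\le\Delta$ give
\[
\tfrac12|\nu_k^2-a^2|+\nu_k^3\le6a^2\Delta+8a^3\le14a\Delta^2.
\]
So $y_k\le34a\Delta(\Delta+ta)+4\delta$ by Lemma~\ref{lem:haz2}. Summing over $k$ proves \eqref{eq:rel2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Write $R=R(A)$. If $R\ge2$, then $a=\phi_A(R-1)\le M\gamma(R-1)$. A non-increasing summable sequence satisfies $j\gamma(j)\to0$, so $\Gamma\to0$ as $R\to\infty$.

Suppose that $\Gamma\le1/36$, and take $t=\lfloor1/(4a)\rfloor$. Then $2R\le1/(4a)<t+1\le1/a$, so
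\[
\frac{\gamma_A(t+1)}a\le4M(t+1)\gamma(t+1)\le8M\sum_{j=R}^{t+1}\gamma(j).
\]
Also $a+\sum_{j\le t}\phi_A(j)\le Ra+M\sum_{j=R}^t\gamma(j)$. Hence $\Delta\le9\Gamma\le1/4$, and $2\kappa\le C_0qv$. Now \eqref{eq:EVL} follows from \eqref{eq:rel1}. For \eqref{eq:HTS} take $n=\lfloor\tau/v\rfloor$, and note that $na\le\tau$ and $|na-\tau a/v|\le v$.
\end{proof}

\section{The exact speed for Gibbs interval maps}
\label{sec:speed}

Throughout this section $n$ is large, $U=U_n$, $v=\tau/n$ and
\[
t=\lceil10\log n/\log(1/\lambda)\rceil,\qquad\text{so that }\lambda^{t/2}\le n^{-5}.
\]
We write $m_n,D_n,J_n,Q_n,S_n$ for the quantities attached to $U_n$. Constants may depend on $T$, $\tau$ and $\zeta$. Since $v\le\ell_{m_n}\le K\lambda^{m_n}$, we have $m_n\le t$, and clearly $D_n=O(\log n)$. Since cylinders are open, $m_n\to\infty$. If $A$ is a union of at most two intervals and $a\asymp1/n$, then \eqref{eq:sand} gives
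\begin{equation}\label{eq:small}
\gamma_A(t+1)/a=O(n^{-4}),\qquad n\delta=O(n^{-3}),\qquad\kappa=O(q/n).
\end{equation}

\begin{proposition}\label{prop:upper}
For every $\zeta\in\X^\infty$ and all large $n$,
\begin{gather}
|\E_n|\le C\big(Q_n+n^{-1}\log n\big),\label{eq:up}\\
-C(D_n+nQ_n^2)\le n\E_n+\tau^2m_n\le C(D_n+nQ_n).\label{eq:two}
\end{gather}
\end{proposition}

\begin{proof}
Take $q=0$. By Lemma~\ref{lem:S} and \eqref{eq:small},
\begin{equation}\label{eq:Delta}
|S_n|\le\Delta\le KQ_n+Cn^{-1}\log n .
\end{equation}
We claim that $|\E_n-\tau S_n|\le C(Q_n^2+1/n)$. If $KQ_n>1/8$ this is trivial, because $\E_n$ and $S_n$ are bounded. Otherwise Theorem~\ref{thm:rel} applies. It shows that $x=\log w_n+\tau$ satisfies $|x|\le4\tau\Delta$ and $|x-\tau S_n|\le C(Q_n^2+1/n)$. Since $\E_n=\e^x-1=x+O(x^2)$, the claim follows. As $Q_n$ is bounded and $D_n\ge1$, both assertions now follow from \eqref{eq:Delta} and Lemma~\ref{lem:S}.
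\end{proof}

Conversely, every close return of $\zeta$ produces a large error at a suitable time.

\begin{proposition}\label{prop:lower}
Let $\zeta\in\X^\infty$, suppose that the intervals are centred, and put $c_1=c_0\tau/(3K)$. There are $c,C>0$ such that, for all large $j$ and all $\eps\in(0,1]$ with $d_j\le\eps$, the integer $n=\lfloor c_1/(\eps\ell_j)\rfloor$ satisfies
\[
n\E_n\ge c/\eps-C\log n.
\]
\end{proposition}

\begin{proof}
For large $j$ we have $n\ge c_1/(2\eps\ell_j)\ge c_1\lambda^{-j}/(2K)$. So $n$ is large and $j\le t\le n$. Also $K\ell_j\le c_0/3$ and $K\ell_jd_j\le c_0v/3$. Let $\xi=\xi_{Z_j(\zeta)}$. For $y\in U$,
\[
|\xi(y)-\zeta|\le K\ell_j|y-T^j\zeta|\le K\ell_j(v+d_j)<c_0v.
\]
Thus $\xi(U)\subset U\cap T^{-j}U$. The set $B=U\setminus\xi(U)$ is a union of at most two intervals, and $|B|\le(1-\ell_j/K)v$.

For $k\ge t$ we have $E_k\subset B\cap T^{-t-1}W_{k-t}$. Put $a'=(1-\ell_j/K)v+9Kn^{-5}$. The case $j=0$ of \eqref{eq:sand} gives $b_k\le a'w_{k-t}\le a'(w_k+tv)$, that is,
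\[
w_{k+1}+tv\ge(1-a')(w_k+tv).
\]
Since $w_t+tv\ge1$, we get $w_n\ge(1-a')^n-tv\ge\e^{-na'}-Cn^{-1}\log n$. Hence $\E_n\ge\tau\ell_j/K-Cn^{-1}\log n$. To finish, use $n\ell_j\ge c_1/(2\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Write $m=m_n$. The orbit of $\zeta$ is a finite subset of $(0,1)$, and $\ell_k\asymp\e^{-k\chi}$. So \eqref{eq:depth} gives
\[
\ell_m\asymp v,\qquad m=\chi^{-1}\log n+O(1),\qquad D_n=O(1).
\]
If $\zeta$ is not periodic, then $\inf_{j\ge1}d_j>0$. So $Q_n=O(1/n)$ by \eqref{eq:Q}, and \eqref{eq:two} gives the result.

Let $\zeta$ be periodic, take $q=p$, and let $n$ be so large that $m\ge2p$. Suppose that $y\in U$ and $T^jy\in U$, where $1\le j\le m-p$. Then $T^jy$ lies in both $Z_p(T^j\zeta)$ and $Z_p(\zeta)$. So the fixed points $T^j\zeta$ and $\zeta$ of $T^p$ have the same itinerary, and they coincide by (G3). Hence $j=ip$ for some $i\ge1$, and $y=\xi^i(T^jy)\in\xi(U)$. As $\xi(U)\subset U\cap T^{-p}U$, it follows that
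\[
A=U\setminus\xi(U),\qquad a=\theta_nv,\qquad R(A)>m-p.
\]
Fix $r$ with $K\ell_{rp}\le1/2$. Then $U\setminus\xi^r(U)$ has measure at least $v/2$. It is the union of the sets $\xi^i(U\setminus\xi(U))$, $0\le i<r$, each of which has measure at most $\theta_nv$ by invariance of $\p$. So $\theta_n\ge1/(2r)$, and \eqref{eq:small} applies.

For $j\le m-p$ we have $\phi_A(j)=a$ and $c_j=-a^2$. For $j>m-p$, the $j$-cylinders meeting $A$ lie in $Z_{m-p}(\zeta)$, so their lengths are $O(\lambda^{j-m+p}v)$. By (G1) and \eqref{eq:dec}, $\sum_{j>m-p}\gamma_A(j)=O(v)$. Therefore $S=-ma+O(1/n)$ and $\Delta=O(n^{-1}\log n)$. Now \eqref{eq:rel2} gives
\[
\log w_n=-na-nma^2+O(1/n)=-\theta_n\tau-\frac{(\theta_n\tau)^2\log n}{\chi n}+O(1/n).
\]
All the constants depend only on $T$, on $\zeta$ and on upper and lower bounds for $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typ}]
By (G2) and (G3), $T$ is ergodic, $\PP_1$ is a generator and $h>0$. Almost every $\zeta$ is non-periodic and satisfies $\log(1/\ell_k)\sim kh$, by the Shannon--McMillan--Breiman theorem. By the Borel--Cantelli lemma, it also satisfies $\partial(T^k\zeta)\ge k^{-2}$ for all large $k$. For such $\zeta$, \eqref{eq:depth} gives
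\begin{equation}\label{eq:m}
m_n\sim h^{-1}\log n,\qquad D_n\le C+2\log(m_n+1)+\log(\ell_{m_n}/\ell_{m_n+1})=o(\log n).
\end{equation}

(b) By monotonicity, $\sum_j1/\omega(hj/2)<\infty$ and $x/\omega(x)\to0$ as $x\to\infty$. By Lemma~\ref{lem:rec}(a) and the Borel--Cantelli lemma, $d_j\,\omega(hj/2)\to\infty$ almost surely. All the $d_j$ are positive, and $hm_n/2\le\log n$ eventually. So \eqref{eq:Q} gives
\[
nQ_n\le C\max_{1\le j\le m_n}1/d_j=o(\omega(\log n)).
\]
Now apply \eqref{eq:up}. The choice $\omega(x)=x^2$ also shows that
\begin{equation}\label{eq:Qas}
nQ_n=o(\log^2n)\quad\text{almost surely.}
\end{equation}

(a) We first show that the random variables $nQ_n$ are tight. By \eqref{eq:Q}, if $Q_n>K_1Nv$, then some $j\ge1$ has $\ell_j>Nv$ and $d_j\le2Kv/\ell_j$. The probability that this happens with $j<j_0$ tends to $0$ as $n\to\infty$. By Lemma~\ref{lem:rec}(a), the probability that it happens with $j\ge j_0$ is at most
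\[
\sum_j\ \sum_{Z\in\PP_j,\ |Z|>Nv}8K^2v=8K^2\int\sum_{j:\ \ell_j(\zeta)>Nv}\frac v{\ell_j(\zeta)}\,d\zeta\le\frac{8K^2K_1}N.
\]
In the last step we used (G3): if $k$ is the last index with $\ell_k>Nv$, then $v/\ell_j\le K\lambda^{k-j}/N$ for $j\le k$. This proves tightness.

Convergence in probability now follows from \eqref{eq:two} and \eqref{eq:m}. By \eqref{eq:Qas} and the lower bound in \eqref{eq:two}, $\liminf n\E_n/\log n\ge-\tau^2/h$ almost surely. Equality holds because some subsequence converges almost surely.

(c) Let $\omega^*(j)=\max\{j,\omega(2hj)\}$. Cauchy's condensation test gives $\sum_i2^i/\omega(2^{i+1}h)=\infty$. Hence $\sum_i\min\{1,2^i/\omega(2^{i+1}h)\}=\infty$, and the same test gives $\sum_j1/\omega^*(j)=\infty$. Choose $\eps_j=o(1/\omega^*(j))$ with $\sum\eps_j=\infty$, and replace by $0$ each $\eps_j$ that is smaller than $j^{-2}$. The series still diverges.

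By Lemma~\ref{lem:rec}(b), almost surely $0<d_j\le\eps_j$ for infinitely many $j$. For these $j$ apply Proposition~\ref{prop:lower} with $\eps=\eps_j\ge j^{-2}$. The resulting $n$ satisfies $\log n\sim hj$, so eventually $\omega(\log n)\le\omega^*(j)$ and $\log n\le2h\,\omega^*(j)$. Thus $n\E_n/\omega^*(j)\to\infty$ along these $n$, and so $n\E_n/\omega(\log n)\to\infty$.

(d) When $\PP_1$ is finite, $\ell_k/\ell_{k+1}$ is bounded. So \eqref{eq:m} gives $D_n=O(\log\log n)$ almost surely. By \eqref{eq:two} and tightness, $(n\E_n+\tau^2m_n)/\sqrt{\log n}\to0$ in probability.

Let $L=\log(1/v)$ and $k=\lceil L/h+x\sqrt L\rceil$, where $x\neq0$. If $m_n\ge k$, then $\log(1/\ell_k)\le L$. If $m_n<k$, then $\log(1/\ell_k)\ge\log(1/\ell_{m_n})\ge L-D_n$. Since $(L-kh)/\sqrt k\to-h^{3/2}x$, we obtain
\[
\p(m_n\ge k)\to\p\big(\mathcal N(0,\sigma^2)\ge h^{3/2}x\big).
\]
Hence $(m_n-h^{-1}\log n)/\sqrt{\log n}\Rightarrow\mathcal N(0,\sigma^2h^{-3})$, and (d) follows.
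\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $\alpha'>\alpha(\zeta)$, there is $c>0$ with $d_j\ge c\ell_j^{\alpha'}$ for all $j\ge1$. So $\ell_j^{1+\alpha'}\le C/n$ for $j\in J_n$, and \eqref{eq:Q} and \eqref{eq:up} give $\E_n=O(n^{-1/(1+\alpha')})$. If $0<\alpha'<\alpha(\zeta)$, then $d_j\le\ell_j^{\alpha'}$ infinitely often. Proposition~\ref{prop:lower} with $\eps=\ell_j^{\alpha'}$ gives infinitely many $n\asymp\ell_j^{-1-\alpha'}$ with $\E_n\ge c\,n^{-1/(1+\alpha')}$. This proves the formula for $\beta$.

It remains to show that $\{\alpha(\zeta)=\alpha\}$ has dimension $s$, where $\alpha=1/s-1$. This is a Jarn\'ik--Besicovitch statement of a known type \cite{HV95,SW15}, and the argument is standard. For $\alpha'>0$, every point of $\{\alpha(\zeta)>\alpha'\}$ lies in infinitely many of the sets $\{x\in Z:d_j(x)\le|Z|^{\alpha'}\}$, where $Z\in\PP_j$ and $j\ge j_0$. These have diameters at most $4K|Z|^{1+\alpha'}$. By (G3), $\sum_j\sum_{Z\in\PP_j}|Z|^{1+\eps}<\infty$ for all $\eps>0$. So $\{\alpha(\zeta)>\alpha'\}$ has dimension at most $1/(1+\alpha')$. Hence $\{\alpha(\zeta)\ge\alpha\}$ has dimension at most $s$, and $\mathcal H^s(\{\alpha(\zeta)>\alpha\})=0$.

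For the lower bound we use the mass transference principle \cite{BV06}: if intervals $B_i\subset[0,1]$ have radii $r_i\to0$, and the concentric intervals of radii $r_i^s$ cover almost every point of $[0,1]$ infinitely often, then $\mathcal H^s(\limsup B_i)=\infty$. For $Z\in\PP_j$ with $j$ large, let $z$ be a fixed point of the continuous extension of $\xi_Z$ to $[0,1]$, and put
\[
B_Z=\xi_Z\big(\{y\in(0,1):|y-z|<2K|Z|^\alpha\}\big)\subset Z.
\]
By \eqref{eq:dist}, $d_j\le3K|Z|^\alpha$ on $B_Z$, and the radius of $B_Z$ is at least $|Z|^{1/s}$. So the enlarged interval contains $Z$. The radii tend to $0$ because $\sum_Z|Z|^2<\infty$. Thus $\mathcal H^s(\limsup B_Z)=\infty$. This set lies in $\X^\infty$ and, apart from countably many periodic points, in $\{\alpha(\zeta)\ge\alpha\}$. Therefore $\mathcal H^s(\{\alpha(\zeta)=\alpha\})=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:escape}(c)]
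We have $\Delta=O(n^{-1}\log^2n)$ at eventually periodic $\zeta$, by \eqref{eq:Delta} and the proof of Theorem~\ref{thm:per}. The same holds at almost every $\zeta$, by \eqref{eq:Delta} and \eqref{eq:Qas}. In both cases \eqref{eq:rel2}, \eqref{eq:small} and part (b) of the corollary give $n\rho^\pm(U_n)=-\log w_n+O(1/n)$. With Theorem~\ref{thm:per} this proves the first assertion. At almost every $\zeta$ it gives $\tau-n\rho^\pm(U_n)=\E_n+O(1/n)$, and such a difference affects no part of Theorem~\ref{thm:typ}.
\end{proof}

\section{An application: Gibbs measures of expanding maps}
\label{sec:app}

\subsection{Maps modelled by a full shift}
Let $F$ be an interval map with at most countably many monotone full branches, whose cylinders separate points. Let $\Phi$ be a locally H\"older potential of finite pressure, and suppose that its invariant Gibbs measure $\mu_\Phi$ \cite{MU01,Sar03} charges every open interval. This is the setting of \cite[Section 7]{FFT15}; we do not need the bounded variation assumption made there.

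The distribution function of $\mu_\Phi$ conjugates $F$ to a map $T$ preserving Lebesgue measure, and sends intervals to intervals. Conditions (G1) and (G3) are bounded distortion and the exponential decay of the measures of cylinders. Condition (G2) is exponential $\psi$-mixing. All three are standard properties of mixing Gibbs--Markov maps with full branches \cite[Section 1]{AD01}. So Theorem~\ref{thm:per} and parts (a), (b) and (d) of Theorem~\ref{thm:typ} apply to balls in the original coordinate. With finitely many branches, the hypothesis of (d) is the central limit theorem for $\Phi$ \cite[Theorem 1.27]{Bow75}. The condition $\xi(U_n)\subset U_n$ is automatic when $\xi$ is increasing.

\subsection{Absolutely continuous measures}
Let $F$ be the Gauss map, or a uniformly expanding map with finitely many full branches that are $C^2$ on their closures. The invariant density is Lipschitz and bounded away from zero. So the conjugacy is bi-Lipschitz, Euclidean balls are centred, and Theorems~\ref{thm:typ}(c) and \ref{thm:all} also hold in the original coordinate.

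At a periodic point $\zeta\in\X^\infty$, small balls satisfy $\xi(U_n)\subset U_n$. A change of variables gives $\theta_n=\theta+O(1/n)$ with $\theta=1-|DF^p(\zeta)|^{-1}$, and $\chi=p^{-1}\log|DF^p(\zeta)|$. Hence
\[
\p(M_n\le u_n)-\e^{-\theta\tau}=-\frac{p\,(\theta\tau)^2\,\e^{-\theta\tau}}{\log|DF^p(\zeta)|}\,\frac{\log n}n+O\Big(\frac1n\Big).
\]
For the Gauss map, the limit in Theorem~\ref{thm:typ}(a) is $-6\tau^2\pi^{-2}\log2$.

Finally, take the doubling map, a non-dyadic rational $\zeta$ and the hole $[\zeta,\zeta+v]$. Corollary~\ref{cor:escape}(c), with $n=\lceil1/v\rceil$ and $\tau=nv$, gives
\[
\rho^\pm([\zeta,\zeta+v])=\theta v+\frac{\theta^2}{\log2}\,v^2\log\frac1v+O(v^2).
\]
Here $\theta=1-2^{-p}$ if $\zeta$ has prime period $p$, and $\theta=1$ if $\zeta$ is not periodic. This is the formula proposed in \cite[Section 4]{Det13}.

\begin{thebibliography}{AGG89}

\bibitem[AAG21]{AAG21} M. Abadi, V. Amorim and S. Gallo, \emph{Potential well in Poincar\'e recurrence}, arXiv:2101.12381.

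\bibitem[Aba04]{Aba04} M. Abadi, \emph{Sharp error terms and necessary conditions for exponential hitting times in mixing processes}, Ann. Probab. \textbf{32} (2004), 243--264.

\bibitem[AD01]{AD01} J. Aaronson and M. Denker, \emph{Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps}, Stoch. Dyn. \textbf{1} (2001), 193--237.

\bibitem[AGG89]{AGG89} R. Arratia, L. Goldstein and L. Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. \textbf{17} (1989), 9--25.

\bibitem[Bar87]{Bar87} A. D. Barbour, \emph{Asymptotic expansions in the Poisson limit theorem}, Ann. Probab. \textbf{15} (1987), 748--766.

\bibitem[BD07]{BD07} L. A. Bunimovich and C. P. Dettmann, \emph{Peeping at chaos: nondestructive monitoring of chaotic systems by measuring long-time escape rates}, Europhys. Lett. \textbf{80} (2007), 40001.

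\bibitem[BDT18]{BDT18} H. Bruin, M. F. Demers and M. Todd, \emph{Hitting and escaping statistics: mixing, targets and holes}, Adv. Math. \textbf{328} (2018), 1263--1298.

\bibitem[BF21]{BF21} S. Baker and M. Farmer, \emph{Quantitative recurrence properties for self-conformal sets}, Proc. Amer. Math. Soc. \textbf{149} (2021), 1127--1138.

\bibitem[Bow75]{Bow75} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[BV06]{BV06} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. \textbf{164} (2006), 971--992.

\bibitem[CKD13]{CKD13} G. Cristadoro, G. Knight and M. Degli Esposti, \emph{Follow the fugitive: an application of the method of images to open dynamical systems}, arXiv:1212.0673.

\bibitem[Det13]{Det13} C. P. Dettmann, \emph{Open circle maps: small hole asymptotics}, Nonlinearity \textbf{26} (2013), 307--317.

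\bibitem[DHY21]{DHY21} C. Davis, N. Haydn and F. Yang, \emph{Escape rate and conditional escape rate from a probabilistic point of view}, arXiv:2006.06112.

\bibitem[DK19]{DK19} F. Dreher and M. Kesseb\"ohmer, \emph{Escape rates for special flows and their higher order asymptotics}, arXiv:1605.00467.

\bibitem[FFT15]{FFT15} A. C. M. Freitas, J. M. Freitas and M. Todd, \emph{Speed of convergence for laws of rare events and escape rates}, Stochastic Process. Appl. \textbf{125} (2015), 1653--1687. Statements are numbered as in arXiv:1401.4206.

\bibitem[FP12]{FP12} A. Ferguson and M. Pollicott, \emph{Escape rates for Gibbs measures}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 961--988.

\bibitem[GO81]{GO81} L. J. Guibas and A. M. Odlyzko, \emph{String overlaps, pattern matching, and nontransitive games}, J. Combin. Theory Ser. A \textbf{30} (1981), 183--208.

\bibitem[HRS16]{HRS16} M. Holland, P. Rabassa and A. Sterk, \emph{Quantitative recurrence statistics and convergence to an extreme value distribution for non-uniformly hyperbolic dynamical systems}, arXiv:1404.3941.

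\bibitem[HSV99]{HSV99} M. Hirata, B. Saussol and S. Vaienti, \emph{Statistics of return times: a general framework and new applications}, Comm. Math. Phys. \textbf{206} (1999), 33--55.

\bibitem[HV95]{HV95} R. Hill and S. Velani, \emph{The ergodic theory of shrinking targets}, Invent. Math. \textbf{119} (1995), 175--198.

\bibitem[HY20]{HY20} N. Haydn and F. Yang, \emph{Local escape rates for $\phi$-mixing dynamical systems}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2854--2880.

\bibitem[Kel12]{Kel12} G. Keller, \emph{Rare events, exponential hitting times and extremal indices via spectral perturbation}, Dyn. Syst. \textbf{27} (2012), 11--27.

\bibitem[KL09]{KL09} G. Keller and C. Liverani, \emph{Rare events, escape rates and quasistationarity: some exact formulae}, J. Stat. Phys. \textbf{135} (2009), 519--534.

\bibitem[KS64]{KS64} S. Kochen and C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. \textbf{8} (1964), 248--251.

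\bibitem[LLR83]{LLR83} M. R. Leadbetter, G. Lindgren and H. Rootz\'en, \emph{Extremes and related properties of random sequences and processes}, Springer, 1983.

\bibitem[MU01]{MU01} R. D. Mauldin and M. Urba\'nski, \emph{Gibbs states on the symbolic space over an infinite alphabet}, Israel J. Math. \textbf{125} (2001), 93--130.

\bibitem[Sar03]{Sar03} O. Sarig, \emph{Existence of Gibbs measures for countable Markov shifts}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1751--1758.

\bibitem[SW15]{SW15} S. Seuret and B.-W. Wang, \emph{Quantitative recurrence properties in conformal iterated function systems}, Adv. Math. \textbf{280} (2015), 472--505.

\end{thebibliography}

\end{document}
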